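\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Uniform Lipschitz Stability in Optimal Control\\ with State Constraints of Arbitrary Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how the solution of a nonlinear optimal control problem with state constraints depends on its data. Without assumptions on the contact set, the known estimates for the optimal control are Lipschitz in $L^2$ but only H\"older in $L^\infty$, and they are confined to constraints of order one or two. We prove Lipschitz stability in $L^\infty$ for any number of constraints of any common order, under the usual independence and second-order conditions. Different orders are admitted under a matrix inequality. The proof approximates the multiplier by a piecewise linear function of the data and bounds all linear pieces uniformly. To do so, we extend Shadrin's theorem on spline projections to vector splines whose components have unrelated knots. As an application, the uniform error bound $O(h^{2/3})$ for the Euler scheme with first-order constraints is improved to $O(h)$.
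\end{abstract}

\noindent\textbf{AMS subject classifications.} Primary 49K40; secondary 49M25, 41A15.\\
\textbf{Keywords.} B-splines, Euler scheme, state constraints, strong regularity, uniform Lipschitz property.

\section{Introduction}

Given a finite-dimensional parameter $p$, consider the optimal control problem
\begin{equation}\label{ocp}
\begin{gathered}
\min_{u\in L^\infty(0,1;\R^d)}\ \int_0^1\ell(x,u,p)\,dt+\Phi(x(1),p),\\
\dot x=f(x,u,p),\qquad x(0)=x^0(p),\qquad g_i(x(t),p)\le0\quad(0\le t\le1,\ i=1,\dots,m).
\end{gathered}
\end{equation}
The \emph{order} $q_i$ of the $i$th constraint is the number of time differentiations after which $u$ appears in it. We ask whether the optimal control is a Lipschitz function of $p$ in the sup-norm.

State constraints of several orders occur in practice. A bound on the velocity of a mechanical system has order one, a bound on its position has order two, and actuator dynamics raise the order further; see \cite{HSV} for a survey. The sup-norm is natural here because the optimality system is differentiable in $L^\infty$ and, in general, not in $L^2$.

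For first-order constraints, Malanowski \cite{M95} and Dontchev and Hager \cite{DH98} proved Lipschitz stability in $L^2$, and the second-order condition was weakened in \cite{M07}. Interpolation gives a H\"older estimate with exponent $2/3$ in $L^\infty$. Dontchev and Hager describe their general $L^\infty$ result as nonoptimal, and they obtain the Lipschitz estimate only under an additional assumption on the contact times. The same loss occurs in their analysis of the Euler scheme \cite{DH01}, whose error is $O(h)$ in $L^2$ and $O(h^{2/3})$ in $L^\infty$. Hermant \cite{H09} proved Lipschitz stability in $L^2$ and H\"older stability in $L^\infty$ for one constraint of order two.

Sharper results assume finitely many junction times and some nondegeneracy at them \cite{BF17,BH08,MM01}. From order three on, such assumptions fail even for simple linear-quadratic problems, whose contact points can accumulate \cite{Rob80}. To our knowledge, Lipschitz stability in $L^\infty$ with an arbitrary contact set has remained open in every order, and for orders three and higher no such result was available in $L^2$ either.

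Our approach comes from shape restricted regression. Wang and Shen \cite{WS12} observed that the convex least squares spline is a piecewise linear function of the data. They bounded all of its linear pieces in the sup-norm, uniformly in the active set, and deduced a uniform Lipschitz property. Higher derivative constraints were treated in \cite{LS}. The connection with (\ref{ocp}) is that the integrated multiplier of a state constraint is itself a shape restricted function. The contributions of this paper are the following.

\begin{enumerate}
\item We prove a uniform Lipschitz property for $m$ coupled shape restricted functions (Theorem~\ref{thm:lip}). The linear pieces are projections onto vector splines with a separate knot set for each component. For $m=1$, their boundedness is de Boor's conjecture, proved by Shadrin \cite{Sh01}; see also \cite{G14}. For $m>1$ the Gram matrix is neither banded nor totally positive. Thus neither these proofs nor Demko's theorem \cite{Demko}, on which \cite{WS12} relies, apply.
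\item We derive two consequences for optimal control.
\begin{enumerate}
\item[(2.1)] The control and the integrated multiplier are Lipschitz functions of the data in $L^\infty$, whatever the contact set (Theorem~\ref{thm:stab}).
\item[(2.2)] For first-order constraints, the Euler scheme has uniform error $O(h)$ (Theorem~\ref{thm:euler}).
\end{enumerate}
\end{enumerate}

Section~\ref{sec:form} sets up the optimality conditions and the piecewise linear formulation. Section~\ref{sec:main} states the results, and Section~\ref{sec:disc} discusses their limits. Sections~\ref{sec:pl}--\ref{sec:euler} contain the proofs.

\section{Formulation and Optimality Conditions}\label{sec:form}

Put $g_{i,0}=g_i$ and $g_{i,j+1}=\nabla_xg_{i,j}\cdot f$. We assume that $g_{i,j}$ does not depend on $u$ for $j<q_i$, and we write $\varphi=(g_{i,q_i})_{i\le m}$. The functions $f,\ell,\Phi,x^0$ and $g_{i,j}$, $j\le q_i$, are assumed to be $C^2$. We write $\|\cdot\|_s$ for the $L^s$ norm, $\ip\cdot\cdot$ for the $L^2$ inner product, and $z^{(q)}=(z_i^{(q_i)})_{i\le m}$.

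Let $x$ be the state generated by $(u,p)$, let $J(u,p)$ be the cost, and let
\[
G(u,p)=g(x(\cdot),p)\in\cZ:=\prod_{i=1}^mW^{q_i,\infty}(0,1).
\]
Then $G^{(q)}=\varphi(x,u,p)$, and the derivatives of $G_i$ of order less than $q_i$ at $t=0$ do not depend on $u$.

To finite nonnegative measures $\mu=(\mu_1,\dots,\mu_m)$ on $(0,1]$ we attach the \emph{integrated multiplier}
\begin{equation}\label{eta}
\eta_i(t)=\int_{(t,1]}\frac{(s-t)^{q_i-1}}{(q_i-1)!}\,d\mu_i(s).
\end{equation}
The cone of these functions is denoted by $\cK$. Since $\eta$ determines $\mu$, we pass freely between the two. We write $\int z\,d\mu=\sum_i\int z_i\,d\mu_i$, and take squares and absolute values under this integral componentwise. If each $z_i\in H^{q_i}(0,1)$ vanishes at $0$ together with its first $q_i-1$ derivatives, Taylor's formula gives
\begin{equation}\label{dual}
\int z\,d\mu=\ip{z^{(q)}}{\eta}.
\end{equation}

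Let $H=\ell+\lambda\cdot f+\eta\cdot\varphi$, where the costate solves $-\dot\lambda=H_x$, $\lambda(1)=\Phi_x(x(1),p)$. By (\ref{dual}), the gradient of $J+\int G\,d\mu$ with respect to $u$ is
\[
\Psi(u,\eta,p):=H_u(x,u,\lambda,\eta,p).
\]
This is the usual indirect adjoining form \cite{HSV}. The maps $\Psi$ and $G$ are $C^1$ from $L^\infty\times L^\infty$ and the parameter space into $L^\infty$ and $\cZ$, respectively. Moreover, $\Psi$ is affine in $\eta$. We study the system
\begin{equation}\label{kkt}
\Psi(u,\eta,p)=b,\qquad \eta\in\cK,\qquad G(u,p)\le c,\qquad \int\big(G(u,p)-c\big)\,d\mu=0,
\end{equation}
where $b\in L^\infty$ and $c\in\cZ$ are perturbations. For $b=0$ and $c=0$ it is the Karush--Kuhn--Tucker system of (\ref{ocp}).

\subsection{Piecewise Linear Formulation of the Multiplier}

Let $M(t)$ be a continuous, symmetric, positive definite $m\times m$ matrix function on $[0,1]$. For closed sets $E=(E_1,\dots,E_m)$ in $[0,1]$, let $\cK_E$ consist of those $\eta\in\cK$ for which each $\mu_i$ is carried by $E_i$. Define
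\[
\Pi_Ey=\arg\min\big\{\tfrac12\ip{M\eta}\eta-\ip y\eta:\ \eta\text{ in the $L^2$ closure of }\cK_E\big\}.
\]
Section~\ref{sec:stab} shows that the multiplier of the linearized problem has this form.

For finite sets $\Delta=(\Delta_1,\dots,\Delta_m)$ in $(0,1]$, let $S_\Delta$ be the linear span of $\cK_\Delta$. Its $i$th component is spanned by the functions $(s-t)_+^{q_i-1}$, $s\in\Delta_i$. Define $P_\Delta y\in S_\Delta$ by
\[
\ip{MP_\Delta y}\zeta=\ip y\zeta\qquad\text{for all }\zeta\in S_\Delta.
\]

\begin{proposition}\label{prop:pl}
If the sets $E_i$ are finite, then $\Pi_E$ is continuous and piecewise linear, and each piece is one of the maps $P_\Delta$ with $\Delta_i\subset E_i$. For arbitrary closed sets $E_i$,
\[
\|\Pi_Ey-\Pi_Ey'\|_\infty\le\sup_\Delta\|P_\Delta\|_{L^\infty\to L^\infty}\,\|y-y'\|_\infty .
\]
\end{proposition}

\section{Main Results}\label{sec:main}

Let $Q=\operatorname{diag}(q_1,\dots,q_m)$. Call a symmetric matrix $M$ \emph{admissible} if $\xi^TQ^{-1}M\xi>0$ for all $\xi\ne0$. Testing with eigenvectors shows that an admissible matrix is positive definite. If all orders are equal, every positive definite matrix is admissible.

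\begin{theorem}\label{thm:lip}
Let $M(t)$ be continuous and admissible on $[0,1]$. There is a constant $C$, depending only on $Q$ and the function $M$, such that
\begin{itemize}
\item[(1)] $\|P_\Delta y\|_\infty\le C\|y\|_\infty$ for all $\Delta$ and $y$;
\item[(2)] $\|\Pi_Ey-\Pi_Ey'\|_\infty\le C\|y-y'\|_\infty$ for all $E$, $y$ and $y'$.
\end{itemize}
\end{theorem}

For different orders, positive definiteness is not enough.

\begin{proposition}\label{prop:counter}
Both statements of Theorem~\ref{thm:lip} fail for $(q_1,q_2)=(1,5)$ and the constant matrix with $M_{11}=M_{22}=1$ and $M_{12}=0.98$.
\end{proposition}

\subsection{Lipschitz Stability}

Fix a solution $(\bar u,\bar\eta)$ of (\ref{kkt}) for $(p,b,c)=(\bar p,0,0)$, with measure $\bar\mu$ and state $\bar x$. At this point, put
\[
\bar G=G(\bar u,\bar p),\quad G'=\partial_uG,\quad \cB=\partial_u\Psi,\quad D(t)=\varphi_u,\quad R(t)=H_{uu}.
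\]
Thus $\cB$ is the Hessian of the Lagrangian. Both $G'$ and $\cB$ extend to $L^2$. We assume the following.
\begin{itemize}
\item[(A1)] $\bar u$ and $\bar\eta$ have continuous versions on $[0,1]$, and $\bar G_i(0)<0$ for all $i$.
\item[(A2)] For every $t$, $R(t)$ is positive definite, and $\xi^TQ^{-1}D(t)R(t)^{-1}D(t)^T\xi>0$ for every $\xi\ne0$ supported on the active set $\{i:\bar G_i(t)=0\}$.
\item[(A3)] $\ip{\cB v}v>0$ for every nonzero $v\in L^2$ such that $(G'v)_i=0$ on $\operatorname{supp}\bar\mu_i$ for all $i$.
\end{itemize}

Suppose that constraints which are active at the same time have the same order. Then (A2) is just the strengthened Legendre--Clebsch condition together with linear independence of the active rows of $D(t)$. Continuity of $\bar\eta$ is no real restriction: a jump at $t\in(0,1)$ is supported on the active set and is annihilated by $D(t)^T$, so it vanishes. Condition (A3) is the weak second-order condition of \cite{H09,M07}. It follows from the coercivity assumed in \cite{DH98,DH01}.

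\begin{theorem}\label{thm:stab}
Assume (A1)--(A3). There are $\varepsilon,\delta,C>0$ such that the following hold whenever $|p-\bar p|+\|b\|_\infty+\|c\|_\cZ\le\delta$.
\begin{itemize}
\item[(1)] System (\ref{kkt}) has exactly one solution with $\|u-\bar u\|_\infty+\|\eta-\bar\eta\|_\infty\le\varepsilon$.
\item[(2)] The solutions for two such triples $(p,b,c)$ and $(p',b',c')$ satisfy
\[
\|u-u'\|_\infty+\|\eta-\eta'\|_\infty\le C\big(|p-p'|+\|b-b'\|_\infty+\|c-c'\|_\cZ\big).
\]
\item[(3)] The control $u$ is a strict local minimizer in $L^\infty$ of $J(\cdot,p)-\ip b\cdot$ subject to $G(\cdot,p)\le c$.
\end{itemize}
\end{theorem}

Nothing is assumed about the number or the type of the contact points, and strict complementarity is not required. In Robinson's terminology \cite{R80}, the optimality system is strongly regular in $L^\infty$. This is the standard hypothesis for local convergence of Newton's method for generalized equations \cite[Chapter 6]{DR}.

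\subsection{Uniform Error of the Euler Scheme}

Let $p=\bar p$, $h=1/N$ and $t_j=jh$. The Euler scheme minimizes $h\sum_{j<N}\ell(x_j,u_j)+\Phi(x_N)$ subject to
\[
x_{j+1}=x_j+hf(x_j,u_j),\qquad x_0=x^0,\qquad g(x_j)\le0\quad(1\le j\le N).
\]
Consider a Karush--Kuhn--Tucker point, and let $\nu_j\in\R^m_+$ be the multiplier of $g(x_j)\le0$. Let $u^h$ and $\eta^h$ be the step functions equal to $u_j$ and $\eta^h_j:=\sum_{l>j}\nu_l$ on $[t_j,t_{j+1})$.

\begin{theorem}\label{thm:euler}
Assume (A1)--(A3), $q_1=\dots=q_m=1$ and $g\in C^3$. There are $\varepsilon,C>0$ such that every such point with $h+\|u^h-\bar u\|_\infty\le\varepsilon$ satisfies
\[
\|u^h-\bar u\|_\infty+\|\eta^h-\bar\eta\|_\infty+\max_j|x_j-\bar x(t_j)|\le Ch.
\]
\end{theorem}

We do not reprove the existence of discrete solutions near $\bar u$. Dontchev and Hager \cite{DH01} establish it under their coercivity assumption, with uniform error $O(h^{2/3})$. Bonnans and Festa \cite{BF17} obtain $O(h)$ under assumptions on the junction points. The order $h$ cannot be improved for step functions unless $\bar u$ is constant.

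\section{Discussion}\label{sec:disc}

Theorem~\ref{thm:stab} settles the question of Section~1 under the usual hypotheses for a single constraint of any order, and for any number of constraints of one order. It does not settle it for all simultaneously active constraints of different orders. For two of them, (A2) requires the correlation in the active block of $DR^{-1}D^T$ to be less than $2\sqrt{q_1q_2}/(q_1+q_2)$ in absolute value. Proposition~\ref{prop:counter} shows that Theorem~\ref{thm:lip} needs some restriction of this kind, but we do not know the exact threshold.

We have not treated control constraints, endpoint constraints, or discretizations of higher-order constraints. Control constraints would make the effective matrix $M(t)$ discontinuous, and our proof uses its continuity.

\section{Proof of Proposition~\ref{prop:pl}}\label{sec:pl}

The argument follows \cite{WS12}. Let $E$ be finite. Then $\Pi_Ey$ minimizes a strictly convex quadratic function over a polyhedral cone, so it is continuous in $y$. Let $\Delta$ be the set of knots at which its measure has positive mass. These masses can be varied in both directions, so $\Pi_Ey=P_\Delta y$.

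Along the segment from $y$ to $y'$, the map $\Pi_E$ is therefore a continuous selection of finitely many affine functions. Two distinct affine functions on a segment agree at no more than one point. Hence the segment splits into finitely many intervals, on each of which $\Pi_E$ equals one $P_\Delta$. Summing the increments gives the inequality.

For general $E$, take increasing finite sets $E^n_i\subset E_i$ with dense union. The cones $\cK_{E^n}$ increase, and their union is dense in $\cK_E$ in $L^2$. Hence $\Pi_{E^n}y\to\Pi_Ey$ in $L^2$, and the bound passes to the limit. \qed

\section{Proof of Theorem~\ref{thm:lip}}

We first work on the whole line with a constant matrix. For finite $\Delta_i\subset\R$, let $S_i$ be the span of the B-splines of degree $q_i-1$ on $q_i+1$ consecutive points of $\Delta_i$, and let $S=\prod_iS_i$. B-splines are normalized by $B_\beta\ge0$ and $\sum_\beta B_\beta\le1$. We use two classical facts \cite[Chapter 5]{DL}.
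\begin{itemize}
\item[(B1)] If $s=\sum c_\beta B_\beta$ and $I_\beta$ is a longest knot interval in the support of $B_\beta$, then $|c_\beta|\le C|I_\beta|^{-1/2}\|s\|_{L^2(I_\beta)}$. Here $C$ depends only on the degree, and multiple knots are allowed.
\item[(B2)] For a B-spline of degree $q_i-1$, $\int B_\beta Z^{(q_i)}$ is a positive multiple of the divided difference of $Z$ at the knots of $B_\beta$.
\end{itemize}
By (B1), any partial sum of the expansion of $s$ has $L^2$ norm at most $C\|s\|_2$. If it involves only B-splines whose supports have length at least $r$, its sup-norm is at most $Cr^{-1/2}\|s\|_2$.

\begin{lemma}\label{lem:kernel}
Let $M$ be constant and symmetric, with $|M|\le\Lambda$ and $\xi^TQ^{-1}M\xi\ge\alpha|\xi|^2$ for some $\alpha>0$ and all $\xi$. Let $t_0$ not be a knot, let $e\in\R^m$ with $|e|\le1$, and define $k\in S$ by
\[
\int\zeta^TMk\,dt=e\cdot\zeta(t_0)\qquad\text{for all }\zeta\in S.
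\]
Then
\[
\|k\|_1^2+\int|t-t_0|\,|k(t)|^2\,dt\le C,
\]
where $C$ depends only on $Q$, $\alpha$ and $\Lambda$.
\end{lemma}

The proof combines a weighted energy identity, in the spirit of \cite{MM14}, with an induction on the number of components. A similar induction is used for products of projections in \cite{Mes}.

\begin{proof}
Principal submatrices of $M$ inherit the hypotheses, so components with $S_i=\{0\}$ may be deleted. We use induction on the number of remaining components. If there are none, then $k=0$.

Call a compact interval $I$ \emph{full} if it contains at least $q_i$ points of $\Delta_i$ for every $i$. Call it \emph{sparse} if its interior contains fewer than $q_i$ points of $\Delta_i$ for some $i$. Let $S^I\subset S$ be spanned by the B-splines whose knots all lie in the interior of $I$. If $I$ is sparse, one component of $S^I$ is trivial, so the induction hypothesis applies to $S^I$.

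\emph{Step 1: full intervals.} Let $I=[a,b]$ be full, let $t_0\le(a+b)/2$, and put $V=\|k\|_{L^1(I)}+\mathbf 1_I(t_0)$. We claim that
\begin{equation}\label{full}
\int_b^\infty(t-a)|k|^2\,dt\le CV^2 .
\end{equation}
The measure $e_i\delta_{t_0}-(Mk)_i\,dt$ annihilates $S_i$. By (B2), it has a $q_i$-fold primitive $Y_i$ that vanishes on $\Delta_i$. Put $\pi_i=Y_i^{(q_i-1)}$.

The variation of $\pi_i$ on $I$ is at most $CV$. Since $Y_i$ has $q_i$ zeros in $I$, a divided difference of order $q_i-1$ vanishes, so some weighted mean of $\pi_i$ over $I$ is zero. By Rolle's theorem, each lower derivative of $Y_i$ has a zero in $I$. Therefore
\begin{equation}\label{rolle}
|Y_i^{(q_i-l)}|\le CV|I|^{l-1}\quad\text{on }I,\qquad 1\le l\le q_i .
\end{equation}

Choose a smooth convex function $w$ that vanishes to the left of $a+0.6|I|$ and has slope one to the right of $a+0.75|I|$, with $|w^{(l)}|\le C|I|^{1-l}$ for $l\ge1$. Then $w$ vanishes near $t_0$, and $w(t)\ge(t-a)/4$ for $t\ge b$.

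The function $wY_i$ vanishes on $\Delta_i$, so (B2) gives $\int k_i(wY_i)^{(q_i)}=0$. Expand by the Leibniz rule, divide by $q_i$, and sum over $i$. Since $\pi'=-Mk$ on the support of $w$, we obtain
\[
\int w\,k^TQ^{-1}Mk=\int w'\,k\cdot\pi+\sum_i\sum_{l=2}^{q_i}\frac1{q_i}\binom{q_i}{l}\int w^{(l)}k_iY_i^{(q_i-l)} .
\]
The integrands in the double sum are supported in $I$. By (\ref{rolle}), the sum is at most $CV^2$.

On the support of $w$ we have $k\cdot\pi=-\frac12(\pi^TM^{-1}\pi)'$, and $\pi$ is constant to the right of the knots. Hence
\[
\int w'\,k\cdot\pi=\tfrac12\int w''\,\pi^TM^{-1}\pi-\tfrac12\,\pi(\infty)^TM^{-1}\pi(\infty)\le CV^2 .
\]
Since $k^TQ^{-1}Mk\ge\alpha|k|^2$, this proves (\ref{full}).

\emph{Step 2: sparse intervals.} Let $I=[a,b]$ be sparse with $a>t_0$. We claim that
\begin{equation}\label{sparse}
\|k\|_{L^1(I)}^2\le C\int_I(t-a)|k|^2\,dt .
\end{equation}
Expand $k_i|_I$ in the B-spline basis of $I$ with $q_i$-fold knots at $a$ and $b$. This gives $k=\hat k+\check k$ on $I$, where $\hat k\in S^I$ and each $\check k_i$ has at most $2q_i$ terms. For each of these terms, (B1) gives
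\[
\|c_\beta B_\beta\|_1^2\le C|I_\beta|\int_{I_\beta}k_i^2\le C\int_{I_\beta}(t-a)k_i^2 .
\]
The last inequality holds because $k_i$ is a polynomial on $I_\beta$. Thus (\ref{sparse}) holds with $\check k$ on the left.

Every $\zeta\in S^I$ vanishes at $t_0$, so
\[
\int\zeta^TM\hat k=-\int_I\zeta(s)\cdot M\check k(s)\,ds .
\]
Hence $\hat k$ is a superposition, over $s\in I$, of the kernels of $S^I$ with pole $s$ and vector $-M\check k(s)$. By the induction hypothesis, $\|\hat k\|_1\le C\|\check k\|_{L^1(I)}$. This proves (\ref{sparse}).

\emph{Step 3: the central interval.} Let $r>0$ be the least number for which $I_0=[t_0-r,t_0+r]$ is full. Then $I_0$ is also sparse. Let $k^0$ be the kernel of $S^{I_0}$ for the same $t_0$ and $e$. By induction it satisfies the conclusion of the lemma.

Put $\xi=k-k^0$. The functional
\[
L(\zeta)=e\cdot\zeta(t_0)-\int\zeta^TMk^0
\]
vanishes on $S^{I_0}$ and equals $\int\zeta^TM\xi$ on $S$. Split the B-spline expansion of $\xi$ as $\xi^0+\xi^1+\xi^2$. Here $\xi^0$ collects the terms in $S^{I_0}$, and $\xi^1$ collects the other terms whose supports have length at least $r/2$. Then $\xi^2$ is supported in $\{|t-t_0|\ge r/2\}$, where the $L^2$ norm of $k^0$ is at most $Cr^{-1/2}$. Therefore
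\[
\alpha\|\xi\|_2^2\le L(\xi^1)+L(\xi^2)\le C\|\xi^1\|_\infty+Cr^{-1/2}\|\xi^2\|_2\le Cr^{-1/2}\|\xi\|_2 .
\]
So $\|\xi\|_2\le Cr^{-1/2}$, and consequently
\[
\|k\|_{L^1(I_0)}^2+\int_{I_0}|t-t_0||k|^2\le C .
\]

\emph{Step 4: the tails.} Let $t_1=t_0+r$. Steps 1 and 3 give $\int_{t_1}^\infty(t-t_0)|k|^2\le C$. It remains to bound $\|k\|_{L^1(t_1,\infty)}$.

Given $t_n$, let $t_{n+1}$ be the least point such that $(t_n,t_{n+1}]$ contains at least $q_i$ points of every $\Delta_i$. If there is no such point, take $t_{n+1}>t_n$ beyond all knots and stop. All the intervals $I_n=[t_n,t_{n+1}]$ are sparse, and all but the last are full.

Put $F_n=\int_{t_n}^\infty(t-t_n)|k|^2$. Then $F_1\le C$, and the last $F_{n+1}$ is zero. By (\ref{full}) and (\ref{sparse}),
\[
F_{n+1}\le C\|k\|_{L^1(I_n)}^2,\qquad \|k\|_{L^1(I_n)}^2\le C(F_n-F_{n+1}).
\]
Hence $F_{n+1}\le\gamma F_n$ for a fixed $\gamma<1$, and
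\[
\sum_{n\ge1}\|k\|_{L^1(I_n)}\le C\sum_{n\ge1}F_n^{1/2}\le C .
\]
The left tail is treated by reflection.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lip}]
Lemma~\ref{lem:kernel} also holds for $S_\Delta$ on $[0,1]$, with $t_0\in(0,1)$. Indeed, add the knots $-\tau,-2\tau,\dots,-q_i\tau$ to $\Delta_i$ and let $\tau\downarrow0$. The B-splines converge boundedly, at every point other than $0$, to a basis of $S_\Delta$ extended by zero. So the Gram matrices and the kernels converge.

Let $\eta=P_\Delta y$. Then $\|\eta\|_2\le C\|y\|_\infty$. Fix a unit vector $e$ and a point $t_0\in(0,1)$ that is not a knot. Let $k\in S_\Delta$ be the kernel for the constant matrix $M(t_0)$. By compactness, $\alpha$ and $\Lambda$ can be chosen independently of $t_0$. We have
\[
e\cdot\eta(t_0)=\int k^TM(t_0)\eta=\int k\cdot y+\int k^T\big(M(t_0)-M(t)\big)\eta .
\]
Split the last integral at $|t-t_0|=r$, and let $\omega_M$ be the modulus of continuity of $M$. The two bounds of Lemma~\ref{lem:kernel} give
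\[
\|\eta\|_\infty\le C\|y\|_\infty+C\omega_M(r)\|\eta\|_\infty+Cr^{-1/2}\|\eta\|_2 .
\]
Fixing $r$ with $C\omega_M(r)\le1/2$ proves (1). Statement (2) follows from Proposition~\ref{prop:pl}.
\end{proof}

\section{Proof of Proposition~\ref{prop:counter}}

Let $\beta_1=\mathbf 1_{[0,1/5)}$ and $\beta_2=(1-t)_+^4$ on $[0,\infty)$. Both equal $1$ at $0$ and have integral $1/5$. The matrix $\Gamma_{ij}=5M_{ij}\int\beta_i\beta_j$ is positive definite.

The matrix $2\Gamma-M$ has diagonal entries $1$ and $1/9$, and its off-diagonal entry is $0.98(1-2\cdot0.8^5)>1/3$. So it is indefinite. Hence $M\xi=\omega\Gamma\xi$ for some $\omega>2$ and some unit vector $\xi$.

Fix $N$. For $L>1$ put $s_n=L^{n-N}$, $1\le n\le N$, and take $\Delta_1=\{s_n/5\}$ and $\Delta_2=\{s_n\}$. Define $k\in S_\Delta$ by $\ip{Mk}\zeta=(\Gamma\xi)\cdot\zeta(0)$ for all $\zeta\in S_\Delta$, and write
\[
k_i(t)=\sum_na_{n,i}\,5s_n^{-1}\beta_i(t/s_n).
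\]
Test with $\beta_i(t/s_n)$ in the $i$th component. As $L\to\infty$, the resulting linear system converges to the nonsingular system
\[
\Gamma a_n+M\sum_{l<n}a_l=\Gamma\xi,\qquad 1\le n\le N,
\]
whose solution is $a_n=(1-\omega)^{n-1}\xi$. For the constant function $y=\xi$ we therefore get
\[
(\Gamma\xi)\cdot(P_\Delta y)(0)=\ip k\xi\longrightarrow\sum_{n=0}^{N-1}(1-\omega)^n .
\]
The limit is unbounded in $N$, so (1) fails. If $\eta$ lies in the relative interior of $\cK_\Delta$, then $\Pi_\Delta=P_\Delta$ near $M\eta$. So (2) fails too. \qed

\section{Proof of Theorem~\ref{thm:stab}}\label{sec:stab}

Let $\cA v=(G'v)^{(q)}$. By (\ref{dual}), $\int G'v\,d\mu=\ip{\cA v}\eta$, and $\partial_\eta\Psi=\cA^*$. Variation of constants in the linearized state and costate equations gives
\[
\cA=D+\cA_1,\qquad \cB=R+\cB_1,
\]
where $\cA_1$ and $\cB_1$ are integral operators with bounded kernels, and $\cA_1$ is of Volterra type. In particular, $\cA_1$, $\cA_1^*$ and $\cB_1$ are compact on $L^2$ and bounded from $L^2$ to $L^\infty$.

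By (A1), (A2) and compactness, we can fix $\sigma>0$ such that $\bar G_i(0)<-2\sigma$ for all $i$, and such that (A2) holds with the active set replaced by $\{i:\bar G_i(t)\ge-2\sigma\}$. Put
\[
E_i=\{t:\bar G_i(t)\ge-\sigma\},\qquad X=K\operatorname{diag}\big((-\bar G_i-2\sigma)_+\big),\qquad M=DR^{-1}D^T+X .
\]
Where $\xi^TQ^{-1}X(t)\xi$ vanishes and $\xi\neq0$, the form $\xi^TQ^{-1}DR^{-1}D^T\xi$ is positive. By compactness again, $M(t)$ is admissible on $[0,1]$ for a large constant $K$, which we fix.

Let $\mathcal S$ be the closed subspace of those $\xi\in L^2$ for which each $\xi_i$, extended by zero to $t>1$, is a polynomial of degree less than $q_i$ on every component of $(0,\infty)\setminus E_i$. It contains $\cK_E$. The support of $X_{ii}$ is disjoint from $E_i$ and meets only finitely many of these components. Hence $\xi\mapsto X\xi$ has finite rank on $\mathcal S$, and $\|X\xi\|_\infty\le C\|\xi\|_2$ there.

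Fix a smooth function $\theta$ that vanishes near $0$ and equals $1$ on $\bigcup_iE_i$. By (\ref{dual}),
\begin{equation}\label{cut}
\int z\,d\mu=\ip{(\theta z)^{(q)}}\eta\qquad\text{for }\eta\in\cK_E,\ z\in\cZ .
\end{equation}
In particular, the total mass of $\mu$ is at most $C\|\eta\|_2$.

The next two lemmas are variants of standard tools in this subject; compare \cite{DH98,H09}.

\begin{lemma}\label{lem:mult}
For $\xi\in\mathcal S$ and $s\in\{2,\infty\}$, we have $\|\xi\|_s\le C\|\cA^*\xi\|_s$. Moreover, there is $v_0\in L^2$ with $(G'v_0)_i\le-1$ on $E_i$ for all $i$.
\end{lemma}

\begin{proof}
Pointwise,
\begin{equation}\label{ptw}
|\xi|\le C|M\xi|\le C\big(|\cA^*\xi|+|\cA_1^*\xi|+|X\xi|\big).
\end{equation}
Suppose that $\cA^*\xi=0$ and $\xi\ne0$, and let $\tau>0$ be the right end of the support of $\xi$. If $\tau\in E_i$, then $X_{ii}=0$ near $\tau$. If $\tau\notin E_i$, then $\xi_i$ is a polynomial near $\tau$ that vanishes to the right of $\tau$, so it vanishes near $\tau$. Thus $X\xi=0$ near $\tau$.

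Now (\ref{ptw}) gives $|\xi(t)|\le C\int_t^\tau|\xi|$ near $\tau$, and Gronwall's lemma contradicts the choice of $\tau$. So $\cA^*$ is injective on $\mathcal S$. The last two terms of (\ref{ptw}) come from compact operators, so the estimate for $s=2$ follows by the usual compactness argument. Inserting it in (\ref{ptw}) gives the estimate for $s=\infty$.

If no $v_0$ existed, the Hahn--Banach theorem in $\prod_iC(E_i)$ would give a nonzero $\mu\ge0$ on $E$ that annihilates the range of $G'$. Then $\cA^*\eta=0$, which is impossible.
\end{proof}

\begin{lemma}\label{lem:coer}
There are $\kappa,\alpha>0$ such that, for all $\eta\in\cK$ close to $\bar\eta$ in $L^2$ and all $v\in L^2$,
\[
\ip{\cB v}v+\kappa\int(G'v)^2\,d\mu\ge\alpha\|v\|_2^2 .
\]
\end{lemma}

\begin{proof}
Suppose that this fails for $\mu=\bar\mu$. Then there are unit vectors $v_n\rightharpoonup v$ with
\[
\ip{\cB v_n}{v_n}+n\int(G'v_n)^2\,d\bar\mu\le1/n .
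\]
Since $G'v_n\to G'v$ uniformly, $(G'v)_i=0$ on $\operatorname{supp}\bar\mu_i$. Weak lower semicontinuity gives $\ip{\cB v}v\le0$, so $v=0$ by (A3). But then $\ip{\cB v_n}{v_n}=\ip{Rv_n}{v_n}+o(1)$ is eventually bounded below by a positive constant, a contradiction.

For nearby $\eta$, use (\ref{dual}) and the fact that $H^{q_i}(0,1)$ is an algebra:
\[
\Big|\int(G'v)^2\,d(\mu-\bar\mu)\Big|\le C\|v\|_2^2\,\|\eta-\bar\eta\|_2 .\qedhere
\]
\end{proof}

With $v=u-\bar u$, the linearization of (\ref{kkt}) is
\begin{equation}\label{lin}
\cB v+\cA^*(\eta-\bar\eta)=b,\qquad\eta\in\cK,\qquad z:=\bar G+G'v-c\le0,\qquad\int z\,d\mu=0 .
\end{equation}

\begin{proposition}\label{prop:lin}
There are $\varepsilon_0,\delta_0>0$ such that, for $\gamma:=\|b\|_\infty+\|c\|_\cZ\le\delta_0$, system (\ref{lin}) has exactly one solution with $\|v\|_2+\|\eta-\bar\eta\|_2\le\varepsilon_0$. The map $(b,c)\mapsto(v,\eta)$ is Lipschitz from $L^\infty\times\cZ$ to $L^\infty\times L^\infty$.
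\end{proposition}

\begin{proof}
Take $\varepsilon_0$ and $\delta_0$ so small that Lemma~\ref{lem:coer} applies in the $\varepsilon_0$-ball, and that
\[
\|G'v-c\|_\infty<\min\{\sigma,1/(4\kappa)\}\qquad\text{whenever }\|v\|_2\le\varepsilon_0\text{ and }\gamma\le\delta_0 .
\]
Then $z_i<0$ outside $E_i$. So every solution in the ball has $\eta\in\cK_E$.

\emph{Existence.} Minimize
\[
\mathcal J(v)=\tfrac12\ip{\cB v}v-\ip bv-\int G'v\,d\bar\mu
\]
subject to $\|v\|_2\le\varepsilon_0$ and $z_i\le0$ on $E_i$ for all $i$. For small $\delta_0$, the point $\gamma v_0$ is feasible and has value at most $C\gamma$. A minimizer exists by weak lower semicontinuity.

On $\operatorname{supp}\bar\mu_i$ we have $z_i=(G'v-c)_i$. So, for feasible $v$,
\[
-\int G'v\,d\bar\mu\ge\int|z|\,d\bar\mu-C\gamma\ge\frac\kappa2\int(G'v)^2\,d\bar\mu-C\gamma .
\]
Lemma~\ref{lem:coer} gives $\mathcal J(v)\ge\frac\alpha2\|v\|_2^2-C\gamma$. Hence a minimizer satisfies $\|v\|_2^2\le C\gamma$, and the norm constraint is inactive for small $\delta_0$.

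The remaining constraints satisfy Slater's condition by Lemma~\ref{lem:mult}. So there is a multiplier $\mu$ on $E$ for which (\ref{lin}) holds. Lemma~\ref{lem:mult} also gives $\|\eta-\bar\eta\|_2\le C(\gamma+\|v\|_2)$. After decreasing $\delta_0$, this solution lies in the $\varepsilon_0$-ball.

\emph{Estimate in $L^2$.} Take two solutions in the ball, with measures $\mu$ and $\mu'$. Mark differences by a tilde, and let $\tilde\gamma=\|\tilde b\|_\infty+\|\tilde c\|_\cZ$. Pairing the first equation of (\ref{lin}) with $\tilde v$ gives
\[
\ip{\cB\tilde v}{\tilde v}+\int\tilde z\,d\tilde\mu=\ip{\tilde b}{\tilde v}-\int\tilde c\,d\tilde\mu .
\]
By complementarity and $\|\tilde z\|_\infty\le1/(2\kappa)$,
\[
\int\tilde z\,d\tilde\mu\ge\int|\tilde z|\,d\mu\ge2\kappa\int\tilde z^2\,d\mu\ge\kappa\int(G'\tilde v)^2\,d\mu-C\tilde\gamma^2 .
\]
Lemma~\ref{lem:coer} and (\ref{cut}) now give
\[
\alpha\|\tilde v\|_2^2\le C\tilde\gamma\big(\tilde\gamma+\|\tilde v\|_2+\|\tilde\eta\|_2\big).
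\]
By Lemma~\ref{lem:mult}, $\|\tilde\eta\|_2\le C(\tilde\gamma+\|\tilde v\|_2)$. Therefore
\begin{equation}\label{l2}
\|\tilde v\|_2+\|\tilde\eta\|_2\le C\tilde\gamma .
\end{equation}
This also proves uniqueness.

\emph{Estimate in $L^\infty$.} For a solution in the ball, put
\[
y=M\eta+\cA v+\big(\theta(\bar G-c)\big)^{(q)} .
\]
If $\zeta\in\cK_E$ has measure $\nu$, then $\ip{y-M\eta}\zeta=\int z\,d\nu\le0$, with equality for $\zeta=\eta$. These are the optimality conditions that define $\Pi_E$. Hence $\eta=\Pi_Ey$.

The first equation of (\ref{lin}) gives
\begin{equation}\label{v}
\tilde v=R^{-1}\big(\tilde b-D^T\tilde\eta-\cB_1\tilde v-\cA_1^*\tilde\eta\big).
\end{equation}
Substitute this in the term $D\tilde v$ of $\cA\tilde v$. The term $DR^{-1}D^T\tilde\eta$ cancels, and we obtain
\[
\tilde y=X\tilde\eta+\cA_1\tilde v+DR^{-1}\big(\tilde b-\cB_1\tilde v-\cA_1^*\tilde\eta\big)-(\theta\tilde c)^{(q)} .
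\]
Every operator acting on $\tilde v$ or $\tilde\eta$ here is bounded from $L^2$ (or $\mathcal S$) to $L^\infty$. So (\ref{l2}) gives $\|\tilde y\|_\infty\le C\tilde\gamma$. Theorem~\ref{thm:lip}(2) yields $\|\tilde\eta\|_\infty\le C\tilde\gamma$, and then (\ref{v}) yields $\|\tilde v\|_\infty\le C\tilde\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
Statements (1) and (2) follow by Robinson's contraction argument \cite{R80}. Write $\mathbf w=(u,\eta)$ and $\mathcal F=(\Psi,G)$, and let
\[
\varrho(\mathbf w,p)=\mathcal F(\mathbf w,p)-\mathcal F(\bar{\mathbf w},\bar p)-\partial_{\mathbf w}\mathcal F(\bar{\mathbf w},\bar p)(\mathbf w-\bar{\mathbf w}).
\]
Let $\Sigma(b,c)=(\bar u+v,\eta)$ be the map of Proposition~\ref{prop:lin}. It satisfies $\Sigma(0,0)=\bar{\mathbf w}$. Near $\bar{\mathbf w}$, system (\ref{kkt}) is equivalent to
\[
\mathbf w=\Sigma\big((b,c)-\varrho(\mathbf w,p)\big).
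\]
Since $\mathcal F$ is $C^1$, the remainder $\varrho$ is Lipschitz in $p$, and its Lipschitz constant in $\mathbf w$ tends to zero as the neighborhood shrinks. For small $\varepsilon$ and then small $\delta$, the right side is therefore a contraction of the closed $\varepsilon$-ball of $L^\infty\times L^\infty$ into itself. Its fixed point is Lipschitz in $(p,b,c)$.

For (3), let $u+v$ be feasible with $\|v\|_\infty\le\varepsilon$, and put $z=G(u+v,p)-c\le0$. Below, $o(1)$ tends to zero with $\varepsilon$ and $\delta$. The derivatives $\partial_u\Psi$ and $\partial_uG$, viewed as operators from $L^2$ to $L^2$ and to $C[0,1]$, depend continuously on $(u,\eta,p)$ in the sup-norm. Taylor's formula for the Lagrangian shows that the cost increases by
\[
\tfrac12\ip{\cB v}v+o(1)\|v\|_2^2+\int|z|\,d\mu .
\]
On $\operatorname{supp}\mu_i$ we have $z_i=(G'v)_i+o(1)\|v\|_2$ and $|z_i|\le1/\kappa$. Hence
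\[
\int|z|\,d\mu\ge\frac\kappa2\int(G'v)^2\,d\mu-o(1)\|v\|_2^2 .
\]
By Lemma~\ref{lem:coer}, the increase is at least $\frac\alpha4\|v\|_2^2$ once $\varepsilon$ and $\delta$ are small.
\end{proof}

\section{Proof of Theorem~\ref{thm:euler}}\label{sec:euler}

We show that $(u^h,\eta^h)$ solves (\ref{kkt}) with perturbations of size $O(h)$. The function $\eta^h$ corresponds to the measure $\mu^h=\sum_j\nu_j\delta_{t_j}$. Let $x$ and $\lambda$ be the exact state and costate generated by $(u^h,\eta^h)$, and put $\Theta=1+\|\eta^h\|_\infty$. Since $u^h$ is bounded and constant on each cell, $|x(t)-x_j|\le Ch$ on $[t_j,t_{j+1}]$.

Let $z$ be the piecewise linear interpolant of the values $g(x_j)$, and put $c=G(u^h,\bar p)-z$. Then $z\le0$, $\int z\,d\mu^h=0$ and $c(0)=0$. On each cell,
\[
\dot c=g_x(x)f(x,u_j)-\frac{g(x_{j+1})-g(x_j)}h=O(h).
\]
So $\|c\|_\cZ\le Ch$.

The discrete costates satisfy $\psi_N=\Phi_x(x_N)+g_x(x_N)^T\nu_N$ and
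\[
\psi_j=\psi_{j+1}+h(\ell_x+f_x^T\psi_{j+1})+g_x(x_j)^T\nu_j\quad(1\le j<N),\qquad
\ell_u+f_u^T\psi_{j+1}=0\quad(0\le j<N),
\]
where the derivatives of $\ell$ and $f$ are taken at $(x_j,u_j)$. Put $\lambda_j=\psi_j-g_x(x_j)^T\eta^h_{j-1}$, so that $\lambda_N=\Phi_x(x_N)$. Since $\varphi=g_xf$ and $g\in C^3$, expanding $g_x(x_{j+1})$ about $x_j$ gives
\[
\lambda_j=\lambda_{j+1}+hH_x(x_j,u_j,\lambda_{j+1},\eta^h_j)+O(h^2\Theta),\qquad
H_u(x_j,u_j,\lambda_{j+1},\eta^h_j)=O(h\Theta).
\]
By the discrete Gronwall lemma, $|\lambda(t)-\lambda_{j+1}|\le Ch\Theta$ on $[t_j,t_{j+1}]$. Hence $b:=\Psi(u^h,\eta^h,\bar p)$ satisfies $\|b\|_\infty\le Ch\Theta$, and $(u^h,\eta^h)$ solves (\ref{kkt}) for $(\bar p,b,c)$.

It remains to place $\eta^h$ near $\bar\eta$. For small $\varepsilon$, $z$ is uniformly close to $\bar G$, so $\eta^h\in\cK_E$. As $\Psi$ is affine in $\eta$,
\[
\cA^*(\eta^h-\bar\eta)=\Psi(\bar u,\eta^h,\bar p)=b+O\big(\Theta\|u^h-\bar u\|_\infty\big).
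\]
Lemma~\ref{lem:mult} gives $\|\eta^h-\bar\eta\|_\infty\le C\varepsilon\Theta$. For small $\varepsilon$, this implies $\Theta\le C$ and $\|\eta^h-\bar\eta\|_\infty\le C\varepsilon$.

Theorem~\ref{thm:stab} now applies and gives $\|u^h-\bar u\|_\infty+\|\eta^h-\bar\eta\|_\infty\le Ch$. The bound for the states follows from Gronwall's lemma. \qed

\end{document}
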